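# The energy cost of disentangling a black hole horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

The semiclassical argument for information loss rests on the entanglement of Hadamard states across the event horizon. We replace the Hadamard condition by a bound on the averaged energy, and determine how much energy it takes to remove the entanglement. Consider a free scalar field of any mass on any globally hyperbolic spacetime of dimension $d+1\geq3$, and the two sides of a compact surface of area $\mathcal A$, separated by a corridor of half-width $\varepsilon$. We construct one protocol that extracts of order $\mathcal A/\varepsilon^{d-1}$ Bell pairs from a single copy of an arbitrary state. Its error is controlled by $\varepsilon^dE/\mathcal A$, where $E$ is the energy near the surface. We then show that this is optimal up to constants that depend only on $d$. In particular, the least energy of a state that is separable across the corridor is of order $\mathcal A/\varepsilon^d$. Lastly, we discuss the consequences for firewalls and for the purity of the exterior state.

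**Keywords**: Quantum field theory in curved spacetime. Quantum energy inequalities. Entanglement distillation. Black hole information problem.

## 1 Introduction

This work concerns the step of the information loss argument in which the field outside a black hole is found to be entangled with the field inside. As presented in [1], following [2], the step uses the Hadamard condition: the two-point function diverges when its arguments approach the horizon from opposite sides, so it cannot factorize. The exterior state is then mixed, and complete evaporation is argued to make this permanent.

This reasoning has three limitations. A correlation proves entanglement only if the joint state is pure. The divergence involves arbitrarily short distances, where semiclassical gravity is not trusted. Finally, the argument does not say how far a state must depart from the Hadamard form to escape the conclusion, although the firewall proposal [3] relies on such a departure.

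Stronger results are known. Suitable touching regions violate Bell's inequalities maximally [4], and the Reeh–Schlieder property implies distillability between separated regions [5]. Hollands and Sanders [6] bounded the many-copy distillable entanglement below by a multiple of $\mathcal A/\varepsilon^{d-1}$ for the vacuum of conformal theories in Minkowski spacetime. They also indicated an extension to finite energy states of asymptotically free theories. Their upper bound, for the Dirac ground state on product spacetimes, has an extra logarithm.

Sanders [7] asked how much energy separability requires. He constructed separable Hadamard states, including homogeneous ones in four-dimensional Minkowski spacetime with energy density at most $10^{31}m^{-4}R^{-8}e^{-mR/4}$ at separation $R$. That disentangling adjacent regions costs a divergent energy has been argued on lattices, for special states, and from the quantum null energy condition [8–11]. We know of no earlier lower bound on this cost that holds for all states of a continuum field in curved spacetime at finite separation, nor of a matching upper bound.

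We prove both. If $E_{\rm sep}(\varepsilon)$ is the least time-averaged energy near the surface among separable states, then, for small $\varepsilon$,

$$c\,\frac{\mathcal A}{\varepsilon^{d}}\leq E_{\rm sep}(\varepsilon)\leq C\,\frac{\mathcal A}{\varepsilon^{d}}.$$

The lower bound follows from a stronger statement: every state with energy well below this scale yields of order $\mathcal A/\varepsilon^{d-1}$ nearly perfect Bell pairs from one copy. The state need not be pure, Gaussian or Hadamard, and the spacetime needs no symmetry. We also bound the number of pairs from above, without a logarithm.

Several tools are borrowed. We use Fewster's sum-of-squares form of the averaged energy [12], the division of the corridor into cells from [6], lattice codes for oscillators [13, 14], and integration by parts as in Stein's method [15]. The separable states combine Sanders' smooth modification of the two-point function [7] with the Gaussian criterion of Werner and Wolf [16].

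Section 2 fixes the setting. Section 3 extracts the Bell pairs, section 4 proves the converse bounds, and section 5 applies both to black holes. Appendix A contains two results on finitely many oscillators.

We set $\hbar$ and the speed of light to one. The letters $c$ and $C$ denote positive constants that depend only on $d$. "For small $\varepsilon$" means below a threshold that may depend on everything fixed in section 2, but never on the state $\omega$ under study.

## 2 Quantum fields near a horizon

In this section we define the two subsystems and an energy that makes sense for every state.

### 2.1 Subsystems

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d+1\geq3$. Let $\phi$ be a real field obeying $\nabla^\mu\nabla_\mu\phi=m^2\phi$, with $m\geq0$. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface with induced metric $h$ and volume measure $\mu$.

Suppose that $\Sigma\setminus S$ is the disjoint union of open sets $A$ and $B$, where $S$ is a nonempty compact Lipschitz hypersurface. That is, near each point of $S$, the sets $A$ and $B$ are the two sides of a Lipschitz graph. Let $\mathcal A$ be the $(d-1)$-dimensional Hausdorff measure of $S$. For a black hole, $S$ is a section of the horizon, $A$ is the interior and $B$ is the exterior.

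Fix a relatively compact open neighborhood $U$ of $S$, of any size, and put

$$A_\varepsilon=\{x\in A\cap U:\operatorname{dist}(x,S)>\varepsilon\},\qquad B_\varepsilon=\{x\in B\cap U:\operatorname{dist}(x,S)>\varepsilon\}.$$

The linear observables are $\Phi(v)=\phi(v^0)+\pi(v^1)$, where $v\in C_0^\infty(\Sigma;\mathbb R^2)$ and $\pi$ is the normal derivative of $\phi$. A *mode* is a canonical pair of such observables. A *state* is a regular state of their Weyl algebra, so it gives a density operator on any finite set of modes. It is *$\varepsilon$-separable* if this operator is separable for every finite choice of modes in $A_\varepsilon$ and $B_\varepsilon$.

A *protocol* consists of local operations and classical communication on finitely many such modes, and outputs $N$ qubits on each side. Its *fidelity*, $F$, is the overlap of the output with $N$ Bell pairs. We use two standard bounds [17]. If the input is separable, or merely has positive partial transpose, then $F\leq2^{-N}$. If it is pure with Schmidt rank $k$, then $F\leq k2^{-N}$.

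### 2.2 The reference state

Fix a quasi-free Hadamard state $\omega_0$, with GNS vector $\Psi_0$, and write

$$\operatorname{Re}\omega_0(\Phi(v)\Phi(v'))=\sum_{a,b=0}^1\iint v^a(x)K_{ab}(x,y)v'^b(y)\,d\mu\,d\mu .$$

We need two known properties.

**(H1)** The wavefront set of the vector-valued distribution $\phi\Psi_0$ lies in one half of the null cone [18].

**(H2)** The $K_{ab}$ are kernels of classical pseudodifferential operators. $K_{00}$ and $K_{11}$ have principal symbols $1/(2|k|)$ and $|k|/2$, and $K_{01}$ has order $-1$ [19].

By (H2), in normal coordinates about $z$, the kernels $r^{d-1+a+b}K_{ab}(rx,ry)$ converge as $r\to0$ to those of the massless Minkowski vacuum. The convergence holds in distributions and in $C^\infty$ off the diagonal, uniformly for $z$ in compact sets. In particular, near $S$ and at distances below some $r_0>0$,

$$|\nabla^\alpha K_{ab}(x,y)|\leq C\operatorname{dist}(x,y)^{-(d-1+a+b+|\alpha|)},\qquad|\alpha|\leq2d+3.\tag{2.1}$$

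Also by (H2), $\omega_0(\pi(f)^2)\leq\frac12\|f\|\|\nabla f\|+O(\|f\|^2)$, in $L^2$ norms. For $f$ supported in a small enough ball, the Poincaré inequality then gives

$$\omega_0(\pi(f)^2)\leq\|f\|\,\|\nabla f\|.\tag{2.2}$$

### 2.3 Averaged energy

Take $\chi\in C_0^\infty(\Sigma)$ with $0\leq\chi\leq1$ and $\chi=1$ near $S$. Near its support, use Gaussian normal coordinates, $ds^2=-dt^2+h_t$, with unit normal $n^\mu$. Write the volume measure of $h_t$ as $\rho\,d\mu$, and let $O_t$ be the positive endomorphism with $|O_t\alpha|_h=|\alpha|_{h_t}$ for spatial covectors $\alpha$. Define

$$\mathcal D\phi=\sqrt\rho\,(\partial_t\phi,\;O_td\phi,\;m\phi),$$

so that $T_{\mu\nu}n^\mu n^\nu\,d\mathrm{vol}=\frac12|\mathcal D\phi|^2dt\,d\mu$.

The field equation gives $\partial_t\mathcal D\phi=(L_t+\mathcal B_t)\mathcal D\phi$. Here $\mathcal B_t$ is a smooth matrix function and $L_t$ is the skew-symmetric operator

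$$L_t(y_0,y_1,y_2)=(-G_t^*y_1-my_2,\;G_ty_0,\;my_0),\qquad G_t=\sqrt\rho\,O_t\,d\,\rho^{-1/2}.$$

Thus $\int V\cdot\mathcal D\phi\,d\mu$ is conserved whenever $V$ is a spatially compact solution of the symmetric hyperbolic system

$$\partial_tV=(L_t-\mathcal B_t^{T})V.\tag{2.3}$$

By finite propagation speed and the usual energy estimate, we can fix $\tau>0$ such that the following hold for $|t|<\tau$.

**(W1)** Solutions of (2.3) with data in a fixed neighborhood of $S$ remain supported where $\chi=1$, and $\|V(t)\|^2\leq2\|V(0)\|^2$.

**(W2)** Classical fields obey $\|\chi\mathcal D\phi(t)\|^2\leq2\|\mathcal D\phi(0)\|^2$.

Take a real $\zeta\in C_0^\infty(-\tau,\tau)$ with $\int\zeta^2dt=1$, and put $w=\zeta(t)\chi(x)$. This window does not depend on $\varepsilon$, and its support can lie in any prescribed neighborhood of $S$.

Let $\mathscr H_+$ be the space of complex sections in $L^2(\mathbb R\times\Sigma,dt\,d\mu)$ that are superpositions of $e^{i\alpha t}$ with $\alpha>0$. Let $\Pi$ be the projection onto it. For a smooth section $f$, put $Z(f)=\int wf\cdot\mathcal D\phi\,dt\,d\mu$. Define

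$$Q(\omega)=\sup\sum_k\omega\big(Z(f_k)^*Z(f_k)\big),\qquad E(\omega)=Q(\omega)-Q_0,\qquad Q_0=Q(\omega_0).\tag{2.4}$$

The supremum runs over finite orthonormal families of smooth elements of $\mathscr H_+$. We set $Q(\omega)=\infty$ if some linear observable has infinite second moment. The next result is a form of Fewster's quantum energy inequality [12].

**Proposition 2.1.** *$Q_0$ is finite. If the two-point functions of $\omega$ and $\omega_0$ differ by a smooth function, then*

$$E(\omega)=\int w^2\big(\langle T_{\mu\nu}\rangle_\omega-\langle T_{\mu\nu}\rangle_{\omega_0}\big)n^\mu n^\nu\,d\mathrm{vol}.$$

*Proof.* Localize $w\mathcal D\phi\Psi_0$ in spatial charts. Null covectors have nonzero time component. Hence, by (H1), the pairing of each piece with $e^{i(\alpha t+k\cdot x)}$ decays rapidly on the closed half-space $\alpha\geq0$. It is square integrable there, so $f\mapsto Z(f)\Psi_0$ is Hilbert–Schmidt on $\mathscr H_+$. Its squared Hilbert–Schmidt norm is $Q_0$.

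For the second claim, $(\omega-\omega_0)(Z(f)^*Z(f))$ is the quadratic form of an operator with a smooth, compactly supported, real symmetric kernel. Complex conjugation commutes with this operator and exchanges $\mathscr H_+$ with its orthogonal complement. Its trace on $\mathscr H_+$ is therefore half of its full trace, which is the stated integral. ∎

Thus $E$ is the usual averaged energy on Hadamard states, and (2.4) extends it to all states.

## 3 Entanglement of finite energy states

We now show that finite energy forces the modes on the two sides to be close to Einstein–Podolsky–Rosen pairs. We first find one such pair in flat space.

**Proposition 3.1.** *For every $\eta>0$ there are real $u,f\in C_0^\infty(\mathbb R^d)$, even in $x_1$ and supported in $|x_1|\geq2$, such that*

$$-\int_{x_1<0}(\partial_1u)f\,d^dx=1$$

*and such that $\partial_1\phi(u)$ and $\pi(f)$ have variance at most $\eta/4$ in the massless Minkowski vacuum.*

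*Proof.* Take real $a,b\in C_0^\infty(1,2)$ with $\int a'b=1$. For $\Lambda\geq1$, put

$$u_1(x_1)=a(\Lambda^{-1}\ln|x_1|),\qquad f_1(x_1)=b(\Lambda^{-1}\ln|x_1|).$$

Let $u=u_1\psi$ and $f=f_1\psi$, where $\psi\in C_0^\infty(\mathbb R^{d-1})$ is real with $\|\psi\|=1$. The normalization follows by a change of variable.

The quantity $\int|k||\hat u_1|^2dk/2\pi$ is the least Dirichlet integral among extensions of $u_1$ to a half-plane. The radial extension bounds it by $\pi\|a'\|^2/\Lambda$, and similarly for $f_1$. Since $k_1^2/|k|\leq|k_1|$ and $|k|\leq|k_1|+|k_\perp|$, the two variances are at most

$$\frac{\pi\|a'\|^2}{2\Lambda},\qquad\frac{\pi\|b'\|^2}{2\Lambda}+\frac12\|f_1\|^2\|\nabla\psi\|.$$

Choose $\Lambda$ large, and then dilate $\psi$ until the last term is small. ∎

The next theorem places many such pairs along $S$ and controls all of them with the single number $E$.

**Theorem 3.2.** *For small $\varepsilon$ there is a protocol, using one-way communication, that outputs $N=\lfloor c\mathcal A/\varepsilon^{d-1}\rfloor$ pairs and satisfies, for every state $\omega$,*

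$$1-F\leq\delta_\varepsilon(\omega):=6e^{-N/4}+C\,\frac{\varepsilon^d\,(E(\omega)+Q_0)}{\mathcal A}.\tag{3.1}$$

*Proof.* We may assume $Q(\omega)<\infty$. Set $\eta=1/66$, take $u$ and $f$ from proposition 3.1, and let their supports lie in $|x|\leq D$. These objects depend only on $d$.

*Step 1: cells.* By Rademacher's theorem, $S$ has a tangent plane at almost every point $z$. There, choose normal coordinates in which the plane is $x_1=0$ and $A$ is on the negative side. Let $S_j$ be the set of $z$ with the following property: for every $r\leq1/j$, the parts $x_1<-r/4D$ and $x_1>r/4D$ of the ball $|x|<r$ lie in $A$ and $B$, respectively. These sets increase to a set of full measure. Fix $j$ such that $S_j$ has outer Hausdorff measure greater than $\mathcal A/2$.

Let $\ell\geq4D$ be a constant, to be fixed in step 3. The balls of radius $\ell\varepsilon$ about a maximal $\ell\varepsilon$-separated subset of $S_j$ cover $S_j$. By the definition of Hausdorff measure, this subset has at least $c\,\ell^{1-d}\mathcal A\varepsilon^{1-d}$ points for small $\varepsilon$. Keep $N$ of them as centers.

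*Step 2: modes.* In the coordinates about the $i$-th center, put $u_\varepsilon=\varepsilon^{(1-d)/2}u(x/\varepsilon)$, and define $f_\varepsilon$ likewise. Let

$$q_i=\int_{x_1<0}u_\varepsilon\,\partial_1\phi\,d^dx,\qquad p_i=\int_{x_1<0}f_\varepsilon\,\pi\,d\mu,$$

and define $q_i',p_i'$ by integrating over $x_1>0$. Taking $r=2D\varepsilon$ in the definition of $S_j$ shows that these observables belong to $A_\varepsilon$ and $B_\varepsilon$ for small $\varepsilon$. With the two measures chosen in this way, the metric drops out of the commutators. We have exactly

$$[q_i,p_i]=i,\qquad[q_i',p_i']=-i,$$

and all other commutators vanish. The $2N$ observables $q_i+q_i'$ and $p_i+p_i'$ therefore commute. Call them $X_k$, and write $X(\beta)=\sum\beta_kX_k$.

Each has the form $X_k=\int V_k\cdot\mathcal D\phi\,d\mu$ at $t=0$. The sections $V_k$ are pairwise orthogonal, because they have disjoint supports or different nonzero components. They satisfy

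$$\|V_k\|^2\leq C\varepsilon,\qquad\|V_k\|_{L^1}\leq C\varepsilon^{(d+1)/2}.$$

*Step 3: covariance in $\omega_0$.* By (H2), the $2\times2$ covariance block of each cell converges uniformly to its flat value. That value is diagonal, with entries at most $\eta/4$.

For two centers at distance $s$, the supports are at least $s/2$ apart. By (2.1), the corresponding entries are at most $C(\varepsilon/s)^{d+1}+O(\varepsilon^{d+1})$. For $\ell\varepsilon\leq s\leq r_0$, at most $C(s/\ell\varepsilon)^d$ centers lie within distance $s$ of a given one. Summing over dyadic shells bounds each off-block absolute row sum by $C\ell^{-d-1}+O(N\varepsilon^{d+1})$. Fix $\ell$ so that the first term is at most $\eta/4$. Then

$$\omega_0(X(\beta)^2)\leq(\eta/2+o(1))|\beta|^2,\qquad\beta\in\mathbb R^{2N}.\tag{3.2}$$

*Step 4: use of the energy.* Evolve $V_k$ by (2.3). Conservation of the pairing, (W1) and $\int\zeta^2=1$ give $X_k=Z(\zeta V_k)$. The section $f_k=2\Pi(\zeta V_k)$ is smooth, lies in $\mathscr H_+$, and has real part $\zeta V_k$. Hence

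$$Z(f_k)=X_k+iY_k,$$

where $Y_k$ is a real linear observable. For complex $\beta$, (W1) gives

$$\Big\|\sum\beta_kf_k\Big\|^2\leq8\Big\|\sum\beta_kV_k(0)\Big\|^2\leq C\varepsilon|\beta|^2.$$

Expand the $f_k$ in an orthonormal basis of their span and apply (2.4). For any state $\omega$ of finite energy, with GNS vector $\Psi$, this yields

$$\sum_k\|(X_k+iY_k)\Psi\|^2\leq C\varepsilon\,Q(\omega).\tag{3.3}$$

*Step 5: commutators.* Define the real matrix $\Theta$ by $[X_l,Y_k]=2i\Theta_{lk}$. It does not depend on the state, so we may evaluate it in $\omega_0$:

$$\beta\cdot\Theta\beta=\omega_0(X(\beta)^2)-\operatorname{Re}\big\langle X(\beta)\Psi_0,(X(\beta)+iY(\beta))\Psi_0\big\rangle .$$

By (3.2), and by (3.3) for $\omega_0$, the last term is $O(\varepsilon^{1/2})|\beta|^2$. Thus $\beta\cdot\Theta\beta\leq\eta|\beta|^2$ for small $\varepsilon$.

*Step 6: extraction.* Apply proposition A.1 with $n=2N$, so that $\gamma=N/33$. Together with (3.3), it gives

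$$\operatorname{Prob}_\omega\big(|X|^2\geq N/11\big)\leq6e^{-N/4}+C\varepsilon Q(\omega)/N.$$

Proposition A.2 supplies a protocol, independent of $\omega$, whose error is at most this probability. Substituting $N$ gives (3.1). ∎

This result can be understood as a counting statement. Spoiling one cell takes an energy of order $1/\varepsilon$, and the protocol tolerates damage to a fixed fraction of the cells. No independence between cells is assumed. For a fixed state of finite energy, Hadamard or not, the error is $O(\varepsilon^d)$.

## 4 Separable states

We now show that the powers of $\varepsilon$ in theorem 3.2 cannot be improved. The idea is to hide the correlations across $S$ under classical noise.

For Cauchy data $\xi=(\xi_0,\xi_1)\in C_0^\infty(\Sigma;\mathbb R^2)$, let $\xi(v)=\int(\xi_0v^0+\xi_1v^1)\,d\mu$, and let $\mathcal E(\xi)$ be the classical energy on $\Sigma$. Displacement of the field by $\xi$ is generated, up to sign, by $\phi(\xi_1)-\pi(\xi_0)$. Let $\|\xi\|_0^2$ be the variance of this generator in $\omega_0$.

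**Proposition 4.1.** *For small $\varepsilon$ there are smooth compactly supported data $\xi_\nu$ in $A$ and $\xi'_\nu$ in $B$ such that*

$$\operatorname{Re}\omega_0(\Phi(v_A)\Phi(v_B))=\sum_\nu\xi_\nu(v_A)\,\xi'_\nu(v_B)\tag{4.1}$$

*for all $v_A$ supported in $A_\varepsilon$ and $v_B$ supported in $B_\varepsilon$. The series $\sum\xi_\nu\otimes\xi_\nu$ and $\sum\xi'_\nu\otimes\xi'_\nu$ converge in $C^\infty$, and*

$$\sum_\nu\big(\mathcal E(\xi_\nu)+\mathcal E(\xi'_\nu)\big)\leq\frac{C\mathcal A}{\varepsilon^d},\qquad\sum_\nu\big(\|\xi_\nu\|_0^2+\|\xi'_\nu\|_0^2\big)\leq\frac{C\mathcal A}{\varepsilon^{d-1}}.\tag{4.2}$$

*Proof.* Let $\mathcal N_r$ be the closed $r$-neighborhood of $S$. For a compact Lipschitz hypersurface, Minkowski content equals area [20]. Hence $\mu(\mathcal N_r)\leq C\mathcal Ar$ for small $r$.

Fix $r_1$ so small that this bound, (2.1) and (2.2) hold on all scales up to $14r_1$, and that $mr_1\leq1$. Choose a smooth $\chi_A$, with values in $[0,1]$, that is supported in $A$, equals one on $A\setminus\mathcal N_\varepsilon$, and has $|\nabla\chi_A|\leq C/\varepsilon$. Choose $\chi_B$ likewise.

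*Decomposition.* Take $\kappa\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\kappa(2^js)=1$ for $s>0$. Split $K_{ab}$ into the pieces $\kappa(\operatorname{dist}(x,y)/r)K_{ab}$, with $r=r_1,r_1/2,\dots$, and a smooth remainder.

Every path from $A$ to $B$ meets $S$. Therefore, on $A_\varepsilon\times B_\varepsilon$, only pieces with $r>\varepsilon$ occur, and the piece at scale $r$ vanishes unless $x\in\mathcal N_{2r}$.

For each $r$, take a maximal $r$-separated set of points $z\in S$. It has at most $C\mathcal Ar^{1-d}$ elements, and the balls $B(z,7r)$ have bounded overlap. Take smooth functions $\theta_z$, supported in $B(z,4r)$, that sum to one on $\mathcal N_{2r}$ and whose derivatives of order $j\leq2d+3$ are at most $Cr^{-j}$.

The product of $\theta_z(x)$ with the piece at scale $r$ is supported in $B(z,6r)\times B(z,6r)$. Expanding it in a Fourier series in normal coordinates gives

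$$r^{-(d-1+a+b)}\sum_{p,p'}c_{pp'}\,t_p(x/r)\,t_{p'}(y/r).$$

Here $t_p$ is a real trigonometric monomial times a fixed cutoff, equal to one for $|x|\leq6$ and supported in $|x|<7$. The coefficients decay rapidly, and (2.1) gives

$$\sum_{p,p'}|c_{pp'}|\,(1+|p|+|p'|)^2\leq C.$$

For each term, let $\xi_\nu$ have only its component $a$ nonzero, and $\xi'_\nu$ only its component $b$. These components are, respectively,

$$|c_{pp'}|^{1/2}r^{-(d-1)/2-a}\chi_A\,t_p(x/r),\qquad\operatorname{sgn}(c_{pp'})|c_{pp'}|^{1/2}r^{-(d-1)/2-b}\chi_B\,t_{p'}(y/r).$$

*Estimates.* For $a=1$ we have $\|\xi_1\|^2\leq C|c_{pp'}|/r$. Integrating (2.1) for $K_{00}$ gives $\|\xi\|_0^2\leq C|c_{pp'}|$. For $a=0$,

$$\|\xi_0\|^2\leq C|c_{pp'}|\,r,\qquad\|\nabla\xi_0\|^2\leq C|c_{pp'}|\Big(\frac{(1+|p|)^2}{r}+\frac{\mu(\mathcal N_\varepsilon\cap B(z,7r))}{r^{d-1}\varepsilon^2}\Big).$$

The same bounds hold for $\xi'_\nu$. Summing over all terms at one scale $r>\varepsilon$, we obtain

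$$\sum\|\xi_0\|^2\leq C\mathcal Ar^{2-d},\qquad\sum\big(\|\nabla\xi_0\|^2+\|\xi_1\|^2\big)\leq C\mathcal Ar^{1-d}/\varepsilon.$$

So this scale contributes at most $C\mathcal Ar^{1-d}/\varepsilon$ to the first sum in (4.2). By (2.2) and the Cauchy–Schwarz inequality, it contributes at most $C\mathcal Ar^{1-d}(r/\varepsilon)^{1/2}$ to the second. Since $d\geq2$, both sums over dyadic $r>\varepsilon$ are geometric and have the size stated in (4.2).

*Remainder.* Multiply the smooth remainder, in each variable, by a compactly supported cutoff equal to one on $U$. The result does not depend on $\varepsilon$. Expand it in the same way in finitely many charts, and insert $\chi_A$ and $\chi_B$. Its contributions to the two sums are $O(\varepsilon^{-1})$ and, by (H2), $O(\varepsilon^{-1/2})$. Both are of lower order.

Lastly, for fixed $\varepsilon$ there are finitely many Fourier series, each with rapidly decaying coefficients. This gives convergence in $C^\infty$. ∎

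The first sum in (4.2) controls the energy of the noise. The second controls how much the noise changes the state.

**Theorem 4.2.** *For small $\varepsilon$, the following hold.*

*(a) There is an $\varepsilon$-separable quasi-free Hadamard state $\omega_\varepsilon$ with $0\leq E(\omega_\varepsilon)\leq C\mathcal A/\varepsilon^d$.*

*(b) There is an $\varepsilon$-separable state $\sigma_\varepsilon$ with $\omega_0\leq2^{C\mathcal A/\varepsilon^{d-1}}\sigma_\varepsilon$. Hence every protocol that outputs $N'$ pairs from $\omega_0$ has*

$$F\leq2^{C\mathcal A/\varepsilon^{d-1}-N'}.$$

*Moreover, let $\omega$ be any normal state in the Fock representation of $\omega_0$. If $N'\geq2C\mathcal A/\varepsilon^{d-1}$, the best fidelity attainable from $\omega$ tends to zero as $\varepsilon\to0$.*

*Proof.* (a) Displace $\omega_0$ by $\sum(s_\nu\xi_\nu+s'_\nu\xi'_\nu)$, where $s_\nu$ and $s'_\nu$ are independent standard Gaussian variables, and average. The result, $\omega_\varepsilon$, is quasi-free. Its two-point function exceeds that of $\omega_0$ by a smooth positive kernel, so it is Hadamard. The energy bound follows from proposition 2.1, (W2) and (4.2).

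By (4.1), and since $\xi_\nu(v_B)=\xi'_\nu(v_A)=0$,

$$\omega_\varepsilon(\Phi(v_A+v_B)^2)=\omega_0(\Phi(v_A)^2)+\omega_0(\Phi(v_B)^2)+\sum_\nu\big(\xi_\nu(v_A)+\xi'_\nu(v_B)\big)^2.$$

This is the covariance of the product of the two marginals of $\omega_0$ after a Gaussian random displacement. Displacements map product states to product states, so $\omega_\varepsilon$ is $\varepsilon$-separable.

(b) Work in the Fock representation of $\omega_0$. For a positive trace class one-particle operator $\mathsf n$, let

$$\varrho_{\mathsf n}=\det(1+\mathsf n)^{-1}\,\Gamma\big(\mathsf n(1+\mathsf n)^{-1}\big),$$

where $\Gamma$ denotes second quantization. This density operator is the mixture of coherent states whose amplitude is a circularly symmetric complex Gaussian with covariance $\mathsf n$.

Let $e_\lambda$ run over the one-particle vectors of the generators of all the displacements $\xi_\nu$ and $\xi'_\nu$. Put $\mathsf n_\varepsilon=2\sum|e_\lambda\rangle\langle e_\lambda|$. By (4.2), $\operatorname{Tr}\mathsf n_\varepsilon\leq C\mathcal A\varepsilon^{1-d}$.

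The amplitude for $\varrho_{\mathsf n_\varepsilon}$ can be written as $\sum(s_\lambda+i\tilde s_\lambda)\,ie_\lambda$, with independent standard Gaussian variables. The $s_\lambda$ alone produce $\omega_\varepsilon$, and the $\tilde s_\lambda$ add an independent displacement. Increasing $\mathsf n$ adds yet another. Therefore $\varrho_{\mathsf n}$ is $\varepsilon$-separable whenever $\mathsf n\geq\mathsf n_\varepsilon$.

The second quantization of a positive operator dominates the vacuum projection. Hence

$$|\Psi_0\rangle\langle\Psi_0|\leq\det(1+\mathsf n_\varepsilon)\,\varrho_{\mathsf n_\varepsilon}\leq e^{\operatorname{Tr}\mathsf n_\varepsilon}\varrho_{\mathsf n_\varepsilon}.$$

This proves (b), since separable inputs have $F\leq2^{-N'}$.

For the last claim, approximate $\omega$ within trace distance $\delta$ by a density operator with at most $k$ particles, all in the range of a finite rank projection $P$. Neither $k$ nor $P$ depends on $\varepsilon$. With $\mathsf n=\mathsf n_\varepsilon+P$, operator monotonicity shows that this density operator is at most

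$$2^k\Gamma(P/2)\leq2^k\Gamma\big(\mathsf n(1+\mathsf n)^{-1}\big)\leq2^ke^{\operatorname{Tr}\mathsf n}\varrho_{\mathsf n}.$$

Thus $F\leq\delta+2^ke^{\operatorname{rank}P+\operatorname{Tr}\mathsf n_\varepsilon}2^{-N'}$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

Part (b) also gives $C\mathcal A/\varepsilon^{d-1}$ as an upper bound on the relative entropy of entanglement of every quasi-free Hadamard state, on any finite set of modes.

## 5 Consequences for the information problem

We now take $S$ to be a section of a black hole horizon and combine the two theorems.

### 5.1 Firewalls

**Theorem 5.1.** *For small $\varepsilon$,*

$$c\,\frac{\mathcal A}{\varepsilon^d}\leq\inf\{E(\omega):\omega\text{ is }\varepsilon\text{-separable}\}\leq C\,\frac{\mathcal A}{\varepsilon^d}.$$

*The lower bound also holds for every state with positive partial transpose between $A_\varepsilon$ and $B_\varepsilon$.*

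*Proof.* For these states $F\leq2^{-N}$. For small $\varepsilon$, (3.1) then gives $C\varepsilon^d(E+Q_0)/\mathcal A\geq1/2$, and $Q_0$ does not depend on $\varepsilon$. The upper bound is theorem 4.2(a). ∎

In four dimensions, disentangling the horizon down to a distance $\varepsilon$ therefore costs an energy of order $\varepsilon^{-3}$ per unit area. The window $w$ can be any fixed thin neighborhood of $S$, so this energy cannot be stored elsewhere.

The linear dependence on $E$ in (3.1) is also optimal. The Hadamard state $(1-s)\omega_0+s\,\omega_\varepsilon$ has energy at most $sC\mathcal A/\varepsilon^d$. Yet every protocol that outputs at least one pair has $1-F\geq s/2$ on it.

### 5.2 Purity of the exterior

The next result quantifies the claim that the exterior state is mixed.

**Theorem 5.2.** *Let $\varepsilon$ be small, and let $\omega$ be given by a density operator on $\mathscr H_{\rm in}\otimes\mathscr H_{\rm out}$. Suppose that the modes used in theorem 3.2 in $A_\varepsilon$ and $B_\varepsilon$ act on the first and second factor, respectively. Then every projection $P$ of rank $k$ on $\mathscr H_{\rm out}$ satisfies*

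$$\omega(P)\leq\delta_\varepsilon(\omega)+3\sqrt{k2^{-N}}.$$

*In particular, if $\varepsilon^dE(\omega)/\mathcal A\to0$ as $\varepsilon\to0$, the von Neumann entropy of the state on $\mathscr H_{\rm out}$ is at least $(1-o(1))N$ bits.*

*Proof.* Purify $\omega$ to a vector $\Psi$ by enlarging $\mathscr H_{\rm in}$. Let $0\leq T\leq1$ be the operator whose expectation is the fidelity of the protocol. Put $x=\sqrt{k2^{-N}}$, which we may assume is at most one.

The vector $P\Psi$ has Schmidt rank at most $k$, so $\|T^{1/2}P\Psi\|\leq x$. Hence

$$\sqrt F=\|T^{1/2}\Psi\|\leq x+\sqrt{1-\omega(P)}.$$

Squaring and using (3.1) gives the first claim.

For the second, let $P$ project on the $k$ largest eigenvalues of the exterior state. The remaining eigenvalues are at most $1/k$, so the entropy is at least $(1-\omega(P))\log_2k$. Take $k=\lceil2^{N-\sqrt N}\rceil$. ∎

The factor $\mathscr H_{\rm out}$ may include all the radiation emitted earlier. Taking $k=1$ shows that the exterior, together with that radiation, cannot be pure unless $E\geq c\mathcal A/\varepsilon^d$. This is a quantitative form of the alternative between a mixed exterior and a firewall [3].

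### 5.3 Assumptions and hypotheses

The theorems concern a free, minimally coupled field on a fixed background, and a slice that crosses the horizon. The Hadamard condition enters only through the reference state, which fixes the zero of energy.

To pass from theorem 5.2 to a mixed state after complete evaporation, one must assume two things. The final observables must include the exterior modes used on $\Sigma$, and they must commute with the interior ones. This is the kind of identification made in [1]. We do not prove it, and our results do not determine which exterior modes reach future null infinity.

The constants are not optimized. The cells of proposition 3.1 grow exponentially with $1/\eta$, so the constant $c$ obtained here, and the threshold on $\varepsilon$, are extremely small. What is sharp is the dependence on $\mathcal A$, $\varepsilon$ and $E$.

## 6 Conclusions and perspectives

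Entanglement across a horizon follows from finite averaged energy alone. Across a corridor of half-width $\varepsilon$, one copy of the state supplies of order $\mathcal A/\varepsilon^{d-1}$ Bell pairs. Removing them requires an energy of order $\mathcal A/\varepsilon^d$, and this much suffices. For the free scalar field and thin corridors, this answers the question of [7] up to constants, on every globally hyperbolic spacetime.

Two questions remain open here. One is whether $\varepsilon^dE_{\rm sep}(\varepsilon)/\mathcal A$ has a universal limit for narrow windows. The other is whether the bounds survive interactions, for which the linear transport used in step 4 of theorem 3.2 is not available.

## Appendix A Information in finitely many oscillators

This appendix proves the two results used in step 6 of theorem 3.2. Neither refers to spacetime.

### A.1 Concentration

The first result turns a bound on second moments into a bound on a tail probability, without any assumption of independence.

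**Proposition A.1.** *Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be real linear observables in a regular representation. Suppose that the $X_k$ commute, that $[X_l,Y_k]=2i\Theta_{lk}$, and that $\beta\cdot\Theta\beta\leq\eta|\beta|^2$ for all real $\beta$, where $\eta>0$. Let $\Psi$ be a unit vector in their domains, and put*

$$\gamma=n\eta,\qquad K=\sum_k\|(X_k+iY_k)\Psi\|^2.$$

*Then*

$$\operatorname{Prob}_\Psi\big(|X|^2\geq3\gamma\big)\leq6e^{-n/8}+11K/\gamma.$$

*Proof.* Let $\mathbb E$ denote expectation in the joint distribution of the $X_k$. The Weyl relations give $e^{isY_k}X_le^{-isY_k}=X_l+2s\Theta_{lk}$. For a real $J\in C_0^\infty(\mathbb R^n)$, differentiating $\langle e^{-isY_k}\Psi,J(X)e^{-isY_k}\Psi\rangle$ at $s=0$ yields

$$\operatorname{Re}\langle J(X)\Psi,(X_k+iY_k)\Psi\rangle=\mathbb E[X_kJ]-\sum_l\Theta_{lk}\,\mathbb E[\partial_lJ].\tag{A.1}$$

By a cutoff and dominated convergence, this extends to smooth $J$ with bounded gradient.

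Put $G=|X|^2$ and

$$\varphi(G)=\Big(1+e^{(3\gamma-G)/8\eta}\Big)^{-1},$$

so that $0\leq\varphi'\leq\varphi/8\eta$. Apply (A.1) with $J=X_k\varphi(G)$ and sum over $k$. The last term becomes $\mathbb E[\varphi\operatorname{Tr}\Theta+2\varphi'X\cdot\Theta X]$, which is at most $\mathbb E[(\gamma+G/4)\varphi]$.

Write $W=\mathbb E[G\varphi]$. The Cauchy–Schwarz inequality and $\varphi^2\leq\varphi$ give

$$\mathbb E[(3G/4-\gamma)\varphi]\leq\sqrt{WK}.$$

For $G\geq2\gamma$ we have $3G/4-\gamma\geq G/4$, and for $G<2\gamma$ we have $\varphi\leq e^{-n/8}$. Hence

$$W/4\leq\gamma e^{-n/8}+\sqrt{WK}\leq\gamma e^{-n/8}+W/8+2K,$$

that is, $W\leq8\gamma e^{-n/8}+16K$. Since $G\varphi\geq3\gamma/2$ when $G\geq3\gamma$, Markov's inequality finishes the proof. ∎

### A.2 Distillation

The second result is the lattice code of [13, 14], written as a distillation protocol for arbitrary inputs.

We use a theorem of Buser and Sarnak [21] (see also [14, section IV]). For every $N$ there is a lattice $\mathcal L\subset\mathbb R^{2N}$, generated by a symplectic basis $v_1,\dots,v_{2N}$, whose nonzero vectors have squared length at least $N/\pi e$. Its Euclidean dual $\mathcal L^*$ is its image under the standard complex structure, and so obeys the same bound.

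**Proposition A.2.** *Let one party hold $R=(q_1,\dots,q_N,p_1,\dots,p_N)$ with $[q_j,p_k]=i\delta_{jk}$. Let the other hold $R'$, with $[q'_j,p'_k]=-i\delta_{jk}$. Put $X=R+R'$. There is a one-way protocol, with finitely many measurement outcomes, that outputs $N$ pairs and satisfies, for every input state,*

$$F\geq\operatorname{Prob}\big(|X|^2\leq N/11\big).$$

*Proof.* Put $W_k=\exp(i\sqrt\pi\,v_k\cdot R)$. The operators $W_j$ and $W_{N+j}$ anticommute, and all other pairs commute. Thus each $W_k^2$ commutes with every $W_l$. Write $W_k^2=e^{2i\alpha_k}$, with $\alpha_k$ self-adjoint and valued in $[0,\pi)$. The operators $P_k=e^{-i\alpha_k}W_k$ are then the Pauli generators of $N$ qubits, and they commute with all the $\alpha_l$. Define $W'_k$, $\alpha'_k$ and $P'_k$ in the same way from $R'$.

The operators $W_kW'_k=\exp(i\sqrt\pi\,v_k\cdot X)$ commute with each other and with all the $\alpha_l$ and $\alpha'_l$. Jointly they measure $X$ modulo $2\sqrt\pi\mathcal L^*$. Let $\mathsf P$ be their spectral projection onto the image of the ball $|x|^2\leq N/11$. It dominates the spectral projection of $X$ onto that ball.

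On the range of $\mathsf P$, represent each joint spectral value by $(x,\alpha,\alpha')$ with $x$ in the ball. Then

$$P_kP'_k=(-1)^{b_k},\qquad\pi b_k=\sqrt\pi\,v_k\cdot x-\alpha_k-\alpha'_k,\qquad b_k\in\mathbb Z.$$

Divide $[0,\pi)$ into finitely many bins of width at most $s$. We claim that, for small $s$, the bins of $\alpha$ and $\alpha'$ determine $b$.

Suppose that two spectral values, with data $(x,b)$ and $(\tilde x,\tilde b)$, share their bins. Then

$$|v_k\cdot(x-\tilde x)-\sqrt\pi(b_k-\tilde b_k)|\leq2s/\sqrt\pi\quad\text{for all }k.$$

So $x-\tilde x$ lies within $O(s)$ of $\sqrt\pi\,y$, where $y\in\mathcal L^*$ is defined by $v_k\cdot y=b_k-\tilde b_k$. Now $|x-\tilde x|^2\leq4N/11<N/e$, whereas $|\sqrt\pi\,y|^2\geq N/e$ if $y\neq0$. Hence $y=0$ for small $s$, which proves the claim.

Both parties measure their bins, and the first sends her result to the second. He computes $b$ and applies the Pauli operator that reverses the sign of each $P'_k$ with $b_k$ odd. If no value of $b$ is consistent with the bins, he does nothing.

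The measurement commutes with $\mathsf P$. On the range of $\mathsf P$, the output satisfies $P_kP'_k=1$ for all $k$, and these relations define $N$ Bell pairs. The fidelity is therefore at least the expectation of $\mathsf P$. ∎
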